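# Bayesian and Obviously Strategy-Proof Implementation: Equivalence

Claude

*Autonomous unpublished manuscript*

**Abstract.** With linear utilities and independent, one-dimensional types, every Bayesian mechanism has an equivalent dominant-strategy mechanism (Manelli and Vincent, 2010; Gershkov et al., 2013). We ask when the equivalent mechanism can be made obviously strategy-proof, and we give two characterizations for finite type spaces. First, the full equivalence, which also preserves the probability of each alternative, extends if and only if every alternative moves at most one agent away from a common reference point, apart from one explicit two-agent family. Second, in auctions, interim allocations and payments can always be preserved if and only if the feasible set is *greedy*: every efficient vertex is the outcome of a serial dictatorship, and adjacent efficient vertices differ for two agents only. The same condition determines when efficiency, and when optimal revenue, can always be attained in obviously dominant strategies. Both characterizations are conditions on the feasible set alone.

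## 1 Introduction

A designer who faces independent, one-dimensional private values loses nothing by insisting on dominant strategies. Manelli and Vincent (2010) prove this for the sale of one object. Gershkov et al. (2013) prove it for every social choice problem with linear utilities. Their construction preserves the interim allocation and payment of each type, and the ex ante probability of each alternative.

However, participants often fail to recognize a dominant strategy. Li (2017) therefore proposes obvious strategy-proofness (hereafter, OSP): whenever an agent moves, her worst outcome from telling the truth must be at least as good as her best outcome from deviating. The English auction is OSP, and the sealed-bid second-price auction is not. We thus ask:

$$
\left(\begin{array}{c}\text{in which environments does every Bayesian mechanism}\\ \text{have an equivalent OSP mechanism?}\end{array}\right)\tag{1}
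$$

In such an environment, simplicity is free for every objective that depends on interim utilities and expected revenue.

Earlier work has studied particular objectives, above all efficiency. Efficient ascending auctions are known for identical objects, matroids and polymatroids (Ausubel, 2004; Bikhchandani et al., 2011; Goel et al., 2015). For single-minded bidders, Milgrom and Segal (2020) connect clock auctions to substitutes and matroids. Ferraioli et al. (2018) characterize the set systems with an efficient OSP mechanism on a given domain of at most three types per agent. Zhang (2026) finds the worst-case welfare loss of OSP in binary allocation. A related literature describes the form of single-parameter OSP mechanisms (Li, 2017; Ferraioli et al., 2021; Ferraioli and Ventre, 2023). We know of no earlier answer to (1), nor of a characterization of the non-binary feasible sets on which efficiency is OSP.

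We provide two results. The first concerns the full conclusion of Gershkov et al. (2013), which we call strong equivalence. It extends to OSP if and only if the feasible set is a *star*, in which each alternative moves at most one agent from a reference point, or belongs to a two-agent family that we call *ladders* (Theorem 1). The sale of one object is a star, so the theorem of Manelli and Vincent extends to OSP.

The second result keeps interim allocations and payments only. In auctions, this equivalence holds if and only if the feasible set is *greedy* (Theorem 2). If it is not greedy, every OSP mechanism loses surplus under some prior and loses revenue under some prior, even with randomization and subsidies. If it is greedy, ascending clocks reproduce every Bayesian mechanism. Greedy sets reduce to matroids for binary allocations and to position auctions for anonymous constraints. In general, they form a strictly larger class than rescaled polymatroids.

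Section 2 outlines the argument, and Section 3 sets up the model. Section 4 reduces (1) to a question without priors or payments, and Section 5 develops tools for answering it. Sections 6 and 7 contain the two characterizations. Section 8 concludes, and the Appendix proves the lemmas.

## 2 Equivalence: a conceptual summary

This section is informal. A Bayesian mechanism is, in interim terms, a lottery over rules that maximize a weighted sum of allocations, with weights increasing in types. Each such rule uniquely maximizes a linear objective, so no other rule can replace it. Question (1) is therefore about these rules.

Such a rule is OSP for all values of the types only if it can be run by clocks. Each agent first says on which side of a cutoff she lies. Her clock then moves away from the cutoff, and it may pass a type only when that type's allocation no longer depends on what the others have yet to say.

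Clocks can fail in two ways. First, nobody may be able to start. If three agents decide on a public good, and any two of them can outweigh the third, then no type of any agent knows her allocation. Second, an agent may need to be approached from both ends of her type space, while her clock has only one direction. The first failure accounts for every obstruction in auctions. Both are needed in social choice.

## 3 Model

The set of agents is $\mathcal I=\{1,\dots,n\}$. The feasible set is a nonempty finite set $X\subset\mathbb R^n$. Agent $i$ has a type $\theta_i$ in a finite set $\Theta_i\subset\mathbb R$. Her utility from alternative $x$ and payment $t_i$ is $\theta_ix_i-t_i$. Types are independent, with full support on $\Theta=\prod_i\Theta_i$.

A *rectangle* is a nonempty product set, and a *grid* is a finite rectangle in $\mathbb R^n$. A vector is *positive* if all its coordinates are strictly positive. Agent $i$ is *active* if $x_i$ is not constant on $X$.

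### 3.1 Bayesian mechanisms

A direct mechanism assigns payments and a lottery over $X$ to each $\theta\in\Theta$. Let $Q_i(\theta_i)$ and $T_i(\theta_i)$ be the interim expectations of $x_i$ and $t_i$. Let $\pi(x)$ be the ex ante probability of $x$. The mechanism is Bayesian incentive compatible (BIC) if

$$\theta_iQ_i(\theta_i)-T_i(\theta_i)\ge\theta_iQ_i(\theta_i')-T_i(\theta_i'),\qquad\forall i,\theta_i,\theta_i'.$$

It is interim individually rational if the left side is always nonnegative.

### 3.2 Obviously strategy-proof mechanisms

A *protocol* is a finite rooted tree whose nodes are labeled by rectangles, with $\Theta$ at the root. At an inner node $E$, one agent $i$ is asked which cell of a partition of $E_i$ contains her type, and each child replaces $E_i$ by one cell. We allow a partition with a single cell. Each leaf carries an alternative and payments, so a protocol induces functions $x(\theta)$ and $t(\theta)$. Write $u_i(\theta)=\theta_ix_i(\theta)-t_i(\theta)$.

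**Definition 1.** A protocol is OSP if, at each node $E$ where $i$ is asked, and for all $\theta_i,\theta_i'$ in different cells,

$$u_i(\theta_i,p)\ge\theta_i\,x_i(\theta_i',q)-t_i(\theta_i',q),\qquad\forall p,q\in E_{-i}.\tag{2}$$

An *OSP mechanism* is a finite lottery over OSP protocols, drawn publicly before play.

This is the standard reduced form of Li's definition (Bade and Gonczarowski, 2017; Mackenzie, 2020; Pycia and Troyan, 2023). Payments may have either sign.

### 3.3 Equivalence

**Definition 2.** Two mechanisms are *equivalent* if they have the same $(Q_i,T_i)_{i\in\mathcal I}$. They are *strongly equivalent* if they also have the same $\pi$. The set $X$ has the *(strong) equivalence property* if, for every finite $\Theta$ and every prior, each BIC mechanism is (strongly) equivalent to an OSP mechanism.

Equivalence preserves interim utilities, revenue and surplus. Strong equivalence also preserves the expectation of every type-independent cost or benefit of the alternatives. With dominant strategies in place of OSP, every $X$ has both properties (Gershkov et al., 2013).

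## 4 Mechanisms simplified

We start with a restriction that OSP imposes on every rectangle, whether or not it labels a node.

**Lemma 1.** *Fix an OSP protocol and a rectangle $E\subset\Theta$ on which $x$ is not constant. There are an agent $i$ and consecutive elements $\theta_i<\theta_i'$ of $E_i$ such that, for all $p,q\in E_{-i}$,*

$$(\theta_i'-\theta_i)\,x_i(\theta_i,p)\le u_i(\theta_i',q)-u_i(\theta_i,p)\le(\theta_i'-\theta_i)\,x_i(\theta_i',q).\tag{3}$$

*Moreover, (3) holds for every agent, all $\theta_i<\theta_i'$ and all $p=q\in\Theta_{-i}$.*

Thus the conflicts among types cannot connect every agent's types in $E$. This obstruction underlies the tests of Golowich and Li (2021) and Xiong (2024) for a given social choice function. In our problem, the designer also chooses the allocation rule and the payments.

### 4.1 Affine maximizers

For $v:X\to\mathbb R$ and a vector of weights $w\in\mathbb R^n$, let

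$$D_v(w)=\arg\max_{x\in X}\ [\,w\cdot x+v(x)\,].$$

We write $d_v(w)$ for the maximizer when it is unique, and we drop the subscript when $v=0$. Since $X$ is finite, $D_v(w')\subset D_v(w)$ for all $w'$ near $w$. By revealed preference, the $i$-th coordinate of any selection from $D_v$ is nondecreasing in $w_i$.

For a grid $W$, the pair $(W,v)$ is *regular* if, at each $w\in W$, the numbers $w\cdot x+v(x)$, $x\in X$, are distinct. A *weighting* is a profile of nondecreasing surjections $\omega_i:\Theta_i\to W_i$.

**Lemma 2.** *Every BIC mechanism has the same $(Q,\pi)$ as a finite lottery over rules $d_v\circ\omega$, each with its own regular pair $(W,v)$ and weighting $\omega$. If only $Q$ is to be matched, every $v$ can be taken to be $0$.*

The proof combines separation with the ironing of Myerson (1981). The method is known; see Cai et al. (2012), Kleiner et al. (2021), and Goeree and Kushnir (2023).

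### 4.2 Clock rules

Let $d:W\to X$ be such that each $d_i$ is nondecreasing in $w_i$. A weight $w_i$ is *settled* on a rectangle $E$ if $d_i(w_i,\cdot)$ is constant on $E_{-i}$.

**Definition 3 (clock rule).** $d$ is a *clock rule* if there is a tree of questions on $W$, with singleton leaves, that satisfies the following on every path.

- **(C1)** Each agent $i$ has a first question. It splits $W_i$ into a lower and an upper interval, one of which may be empty. At its node $E$,
$$d_i(w)\le d_i(w')\quad\text{for all }w,w'\in E\text{ with }w_i\text{ lower and }w_i'\text{ upper.}\tag{4}$$
- **(C2)** Each later question to $i$ separates her *innermost* remaining weight from her other remaining weights, and that weight is settled on the current rectangle. The innermost weight is the smallest if her first answer was the upper interval (her clock *ascends*), and the largest otherwise (it *descends*).

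By monotonicity, the questions in (C2) also satisfy (4). This format follows the personal clocks of Li (2017) and the three-way greedy format of Ferraioli and Ventre (2023).

List the types of agent $i$ as $\theta_i^1<\dots<\theta_i^m$. *Cutoffs* are numbers $\kappa_i^k\in[\theta_i^k,\theta_i^{k+1}]$ for $1\le k<m$.

**Lemma 3.** *Let $d$ be a clock rule and $\omega$ a weighting. For any cutoffs, some OSP protocol has allocation rule $x=d\circ\omega$ and payments satisfying*

$$t_i(\theta_i^{k+1},p)-t_i(\theta_i^k,p)=\kappa_i^k\left[x_i(\theta_i^{k+1},p)-x_i(\theta_i^k,p)\right],\qquad\forall i,k,p.\tag{5}$$

*If all clocks ascend, each $u_i(\theta_i^1,\cdot)$ can be taken to be constant.*

On a particular finite type space, gaps between types may permit other OSP protocols. The next lemma removes this freedom by a suitable choice of types.

**Lemma 4.** *Let $(W,v)$ be regular. There are a finite $\Theta$ and a weighting $\omega$ such that, if some OSP protocol has allocation rule $d_v\circ\omega$, then $d_v$ is a clock rule on $W$.*

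**Proposition 1.** *$X$ has the strong equivalence property if and only if $d_v$ is a clock rule for every regular $(W,v)$. It has the equivalence property if and only if this holds for every regular $(W,0)$.*

**Proof of Proposition 1:** For sufficiency, fix a BIC mechanism. The incentive constraints between adjacent types give cutoffs with

$$T_i(\theta_i^{k+1})-T_i(\theta_i^k)=\kappa_i^k\left[Q_i(\theta_i^{k+1})-Q_i(\theta_i^k)\right].$$

Take the lottery of Lemma 2, and implement each of its rules by Lemma 3 with these cutoffs. By (5), the resulting interim payments differ from $T_i$ by a constant. Adding a constant to an agent's payments preserves (2), so we can match $T_i$.

For necessity, fix a regular pair, with $v=0$ in the second case, and take $\Theta$ and $\omega$ from Lemma 4 with the uniform prior. The rule $d_v\circ\omega$ is monotone, so it is BIC with payments satisfying (5). The OSP mechanism provided by the property has the same value of $\mathbb E[\omega(\theta)\cdot x+v(x)]$. Since $d_v\circ\omega$ is the unique pointwise maximizer, every protocol drawn with positive probability has this allocation rule. Lemma 4 applies. ∎

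## 5 New tools

We now give geometric certificates of failure. For $p,q\in\mathbb R^{n-1}$, say that $p$ *beats* $q$ at $(i,c)$ if

$$\min\{x_i:x\in D_v(c,p)\}>\max\{x_i:x\in D_v(c,q)\},$$

where $c$ is the weight of agent $i$. A *box* is a set $B=\prod_i[a_i,b_i]$ with more than one point. An *extension* of $B$ replaces each $[a_j,b_j]$ by $(-\infty,b_j]$ or by $[a_j,\infty)$.

**Definition 4.** A box $B$ is *blocked* if, whenever $a_i<b_i$ and $c\in[a_i,b_i]$, some $p\in B_{-i}$ beats some $q\in B_{-i}$ at $(i,c)$. It is a *trap* if $a_i<b_i$ for all $i$ and, for every $i$, every $c\in[a_i,b_i]$ and every extension $B'$, such $p$ and $q$ exist in $B'_{-i}$.

**Lemma 5.**

*(a) If $B$ is blocked, there is a grid $W\subset B$ such that, for every $\Theta$ and every bijective weighting $\omega$, no OSP protocol satisfies $x(\theta)\in D_v(\omega(\theta))$ for all $\theta$.*

*(b) If $B$ is blocked or is a trap, there is a grid on which no selection from $D_v$ is a clock rule.*

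**Lemma 6.** *Suppose that $x,y\in D_v(z)$ differ in at least three coordinates, and that $D_v(z)$ lies in the segment $[x,y]$. Then every neighborhood of $z$ contains a blocked box.*

## 6 Social choice: strong equivalence

**Definition 5.** $X$ is a *star* if there is $o\in\mathbb R^n$ such that each $x\in X$ differs from $o$ in at most one coordinate.

**Definition 6.** $X$ is a *ladder* if exactly two agents are active, one of them has exactly two possible allocations, and the following holds. Let $A$ and $B$ be the sets of allocations of the other agent that accompany these two. There are no $a,a'\in A$ and $b,b'\in B$ with $a<b<a'<b'$ or $b<a<b'<a'$.

In a star, the selected agent may have many possible allocations, on both sides of $o_i$. The square $\{0,1\}^2$ is a ladder but not a star.

**Theorem 1.** *$X$ has the strong equivalence property if and only if it is a star or a ladder.*

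The proof uses two further obstructions.

**Lemma 7.** *Let $X=\{s\in\{-1,1\}^3:s_1s_2s_3=1\}$. There is a regular $(W,0)$ on which $d$ is not a clock rule.*

**Lemma 8.** *A set $X\subset\mathbb R^2$ has a trap for some $v$ in each of the following cases:*

*(a) $X$ consists of three points with distinct first coordinates and distinct second coordinates;*

*(b) $X=\{(a,0),(b,1),(a',0),(b',1)\}$ with $a<b<a'<b'$.*

### 6.1 Proof of Theorem 1: sufficiency

We apply Proposition 1. Replacing $x_i$ by $\alpha x_i+\beta$ and $w_i$ by $w_i/\alpha$, with $\alpha\ne0$, preserves maximizers and clock rules. We use such changes of coordinates freely. Inactive agents can be ignored, since their weights are settled and do not affect $d_v$. Fix a regular $(W,v)$.

*Stars.* Let $o=0$, and let $e_i$ be the $i$-th unit vector. Define the score

$$s_i(w_i)=\max\{w_ia+v(ae_i):a\ne0,\ ae_i\in X\},$$

and let $a_i(w_i)$ be the maximizer, which is nondecreasing. Agent $i$ receives $a_i(w_i)$ if her score exceeds the value of every alternative that gives her $0$, and she receives $0$ otherwise.

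First ask each agent for the sign of $a_i(w_i)$. This satisfies (4). On either side of the split, her score increases as her weight moves away from it. Then, among the agents with at least two remaining weights, repeatedly choose the one whose innermost weight has the lowest score. If there is another such agent, this weight receives $0$ throughout the current rectangle. If there is none, the other weights are known. In both cases it is settled, so (C2) holds.

*Ladders.* Normalize $X=(A\times\{0\})\cup(B\times\{1\})$, and let

$$\varphi(c)=\max_{a\in A}[ca+v(a,0)]-\max_{b\in B}[cb+v(b,1)].$$

Agent 2 receives $1$ if $w_2>\varphi(w_1)$ and $0$ if $w_2<\varphi(w_1)$. The two maximizers $a(c)$ and $b(c)$ are nondecreasing. They are unique outside a finite set that misses $W_1$, and there $\varphi'=a-b$.

The sign pattern $-,+,-$ for $\varphi'$ at $c<c'<c''$ would give $a(c)<b(c)<a(c')<b(c'')$, which is excluded. The pattern $+,-,+$ is excluded symmetrically. Hence there is $c^*\in\mathbb R\cup\{-\infty\}$, outside $W_1$, such that $\varphi$ is monotone on each side of $c^*$. We take $c^*=-\infty$ unless both signs occur.

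Ask agent 1 on which side of $c^*$ she lies. If $a\le b$ below $c^*$ and $a\ge b$ above it, then for $c<c^*<c'$,

$$\max\{a(c),b(c)\}=b(c)\le b(c')=\min\{a(c'),b(c')\}.$$

So (4) holds, and the opposite case is symmetric.

Now let the clock of agent 2 ascend if $\varphi$ is nondecreasing along the clock of agent 1, and descend otherwise. Consider the ascending case, with innermost weights $(c,r)$. If $r>\varphi(c)$, every remaining weight of agent 2 receives $1$ against $c$, so $c$ is settled. If $r<\varphi(c)$, then $r$ receives $0$ against every remaining weight of agent 1, so $r$ is settled. The descending case is symmetric. Once one agent's weight is known, all weights of the other are settled. ∎

### 6.2 Proof of Theorem 1: necessity

Suppose that $X$ has the strong equivalence property. For any nonempty $Y\subset X$, any $v:Y\to\mathbb R$ and any grid, some selection from the maximizers over $Y$ is then a clock rule. To see this, extend $v$ by very negative values, perturb it to obtain a regular pair, and apply Proposition 1. By Lemmas 5–8, $X$ therefore contains no copy of the sets in Lemmas 7 and 8, and

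$$\text{any two points of }X\text{ differ in at most two coordinates.}\tag{6}$$

If at most one agent is active, $X$ is a star.

*Two active agents.* View the points of $X$ as the edges of a bipartite graph between first and second coordinates. By Lemma 8(a), this graph has no matching of size three. By König's theorem, two axis-parallel lines cover $X$. If they can be taken perpendicular, $X$ is a star. Otherwise one agent has two possible allocations, and Lemma 8(b) shows that $X$ is a ladder.

*At least three active agents.* Some $x,y\in X$ differ in exactly two coordinates, say 1 and 2, since otherwise $X$ lies on one axis-parallel line. Let $o$ and $o'$ agree with $x$ outside $\{1,2\}$, and have first two coordinates $(x_1,y_2)$ and $(y_1,x_2)$, respectively.

By (6), a point of $X$ that differs from $x$ in a coordinate $k\ge3$ agrees with $o$ or with $o'$ in all other coordinates. Such a point $z$ exists, and by symmetry we may assume that it agrees with $o$ outside $k$.

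Take any $z'\in X$. If $z'$ agrees with $x$ outside $\{1,2\}$, then (6) applied to $z,z'$ shows that $z'$ differs from $o$ in at most one coordinate. Otherwise, either $z'$ differs from $o$ in one coordinate, or $(z_1',z_2')=(y_1,x_2)$. In the last case, (6) forces $z'$ to agree with $z$ outside $\{1,2\}$. Then $\{x,y,z,z'\}$ is a copy of the set in Lemma 7, which is impossible. Hence $X$ is a star with center $o$. ∎

## 7 Auctions: equivalence

In this section, $v=0$.

### 7.1 Greedy sets

An *efficient vertex* is a point of $X$ that equals $d(w)$ for some positive $w$. Two distinct efficient vertices $x,y$ are *adjacent* if $\{x,y\}\subset D(z)\subset[x,y]$ for some positive $z$. The *serial dictatorship* for an ordering of the agents is the lexicographic maximum of $X$ in that ordering.

**Definition 7.** $X$ is *bilateral* if adjacent efficient vertices differ in exactly two coordinates. It is *serial* if every efficient vertex is a serial dictatorship. It is *greedy* if it is both.

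**Definition 8.** $X\subset\mathbb R_+^n$ is an *auction* if it has free disposal ($x\in X$ implies $(0,x_{-i})\in X$ for all $i$) or fixed supply ($\sum_ix_i$ is constant on $X$).

Fixed supply covers the reallocation of a homogeneous good, as in double auctions and partnerships.

**Theorem 2.** *For any $X$, the following are equivalent.*

*(i) $X$ is greedy.*

*(ii) On every finite space of positive types, some OSP protocol maximizes $\theta\cdot x$ at every $\theta$.*

*If $X$ is an auction, they are also equivalent to each of the following.*

*(iii) $X$ has the equivalence property.*

*(iv) For every prior on a finite space of positive types, some OSP mechanism maximizes revenue among BIC and interim individually rational mechanisms.*

*In a greedy auction, the mechanism in (iii) can use ascending clocks only, and it can be taken ex post individually rational whenever the given mechanism is interim individually rational.*

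Efficient procurement is covered by applying the first part to $-X$.

### 7.2 Proof of Theorem 2

Two lemmas carry the argument.

**Lemma 9.** *Let $X$ be greedy and $(W,0)$ regular. If $W$ is positive or $X$ is an auction, then $d$ is a clock rule in which all clocks ascend.*

**Lemma 10.** *If $X$ is not greedy, it has a blocked box of positive vectors.*

**Proof of Theorem 2:** (i)⇒(ii). Choose a small vector $\eta$ such that $W=\Theta+\eta$ is positive, $(W,0)$ is regular, and $d(\theta+\eta)\in D(\theta)$ on $\Theta$. Apply Lemmas 9 and 3.

(ii)⇒(i) follows from Lemmas 10 and 5(a), with $\Theta=W$.

Now let $X$ be an auction. (i)⇒(iii) follows from Lemma 9 and Proposition 1. By Lemma 3, each agent's lowest type then has a constant ex post utility, which we can set to its interim utility in every protocol of the lottery. By (3) and $X\subset\mathbb R_+^n$, utility is nondecreasing in type. This proves the last statement.

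(iii)⇒(iv) holds because an optimal mechanism exists, and equivalence preserves revenue and interim utilities.

(iv)⇒(i). Suppose that $X$ is not greedy, and take the grid $W$ from Lemmas 10 and 5(a). For an agent with weights $w^1<\dots<w^m$, define types $\theta^k=(w^k+w^{k+1})/2$ for $k<m$ and $\theta^m=w^m$. Let $\omega$ map $\theta^k$ to $w^k$. Working down from $k=m$ and then normalizing, choose positive probabilities $f^k$ with

$$w^k=\theta^k-(\theta^{k+1}-\theta^k)\frac{f^{k+1}+\dots+f^m}{f^k},\qquad k<m.$$

In a BIC and interim individually rational mechanism, interim utilities satisfy $U^1\ge0$ and $U^{k+1}\ge U^k+(\theta^{k+1}-\theta^k)Q(\theta^k)$. Summing by parts, revenue is at most $\mathbb E[\omega(\theta)\cdot x]$.

Any selection from $D(\omega(\theta))$ is monotone. It attains the largest value of this bound when payments satisfy (5) with $\kappa^k=\theta^{k+1}$ and lowest types get zero utility. Hence every protocol in an optimal OSP mechanism selects from $D(\omega(\theta))$ at every $\theta$, contradicting Lemma 5(a). ∎

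### 7.3 Applications

We use two standard facts.

- A polytope has all its edges parallel to vectors $e_i-e_j$ if and only if it is the base polytope of a submodular function, and then each vertex is a lexicographic maximum (Edmonds, 1970; Fujishige, 2005).
- A polytope with vertices in $\{0,1\}^n$ has this property if and only if its vertices are the bases of a matroid (Gelfand et al., 1987).

**Corollary 1.**

*(a) A set with fixed supply is greedy if and only if its convex hull is a base polytope.*

*(b) A set $X\subset\{0,1\}^n$ is greedy if and only if its maximal elements are the bases of a matroid.*

*(c) A set invariant under permutations of the agents is greedy if and only if its efficient vertices are the permutations of one vector, as in a position auction.*

*(d) Suppose that each of finitely many items goes to at most one agent, and that item $j$ adds $a_{ij}\ge0$ to $x_i$ if it goes to $i$. Then $X$ is greedy if and only if there are positive $\alpha_i,\beta_j$ with $a_{ij}=\alpha_i\beta_j$ whenever $a_{ij}>0$.*

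**Proof of Corollary 1:** Adjacency and serial dictatorships depend only on the set $V$ of efficient vertices. If $V$ has constant sum, every edge of its convex hull is exposed by a positive vector. The first fact then gives (a).

In (b), $V$ consists of the maximal elements, and each is a serial dictatorship with its members placed first. A generic segment of positive weights joins any two efficient vertices through adjacent ones. So if $X$ is bilateral, $V$ has constant sum, and the second fact applies. The converse follows from the same fact.

In (c), all serial dictatorships are permutations of one vector. Conversely, the permutations of a vector span a base polytope.

In (d), the convex hull of $X$ is a Minkowski sum of simplices whose edges involve at most two agents, so $X$ is bilateral. A serial dictatorship gives each item to the first agent who values it. If $a_{ij}=\alpha_i\beta_j$ on the support, ordering the agents by $\alpha_iw_i$ shows that $X$ is serial.

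Otherwise, the support graph has a cycle $i_1,j_1,i_2,\dots,i_k,j_k$, with $i_{k+1}=i_1$, such that $\prod_la_{i_lj_l}>\prod_la_{i_{l+1}j_l}$. A shortest such cycle has no chord. Choose generic positive weights with $w_{i_l}a_{i_lj_l}>w_{i_{l+1}}a_{i_{l+1}j_l}$ for all $l$, and with very small weights off the cycle. Efficiency gives each $j_l$ to $i_l$. No serial dictatorship does so, because every $i_l$ would have to precede $i_{l+1}$. ∎

Greedy sets need not be rescaled polymatroids. Consider three advertising slots that yield $(2,1,0)$ clicks for agents 1 and 2, and $(3,2,0)$ clicks for agent 3. All six assignments are serial dictatorships.

Agent 3 can be first at an optimum only if $w_3\ge\max(w_1,w_2)$, and last only if $2w_3\le\min(w_1,w_2)$, so these cases never tie. If two optimal assignments differ for all three agents, they therefore order agents 1 and 2 differently. Then $w_1=w_2$, and four non-collinear assignments are optimal. Hence the set is bilateral, and so greedy. Yet agents 1 and 3 trade clicks at rate $1{:}2$ on one edge and at rate $1{:}1$ on another, which no rescaled polymatroid allows.

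## 8 Conclusion

For finite type spaces, we have determined when the equivalence of Bayesian and dominant-strategy implementation extends to obvious dominance. Strong equivalence extends exactly on stars and ladders, and equivalence in auctions extends exactly on greedy sets. For feasible sets that are not auctions, Proposition 1 is an exact criterion for the weaker property, but we do not have a closed form for it.

## Appendix A. Proofs

### A.1 Proof of Lemma 1

Take the deepest node whose label contains $E$. It is not a leaf, since $x$ is not constant on $E$. Its question splits some $E_i$, so two consecutive elements of $E_i$ lie in different cells. Applying (2) in both directions gives (3).

For the last statement, apply (2) at the node where $(\theta_i,p)$ and $(\theta_i',p)$ separate. If they reach the same leaf, (3) holds with equality. ∎

### A.2 Proof of Lemma 2

The rules $d_v\circ\omega$ form a nonempty finite set $\mathcal R$. Suppose that $(Q,\pi)$ is outside the convex hull of the corresponding pairs. Then some functional

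$$L=\sum_i\mathbb E[\phi_i(\theta_i)Q_i(\theta_i)]+\sum_xv(x)\pi(x)$$

is strictly larger at the given mechanism than at every rule in $\mathcal R$.

Let $\omega_i$ be the $L^2$ projection of $\phi_i$ onto the nondecreasing functions, and let $W_i$ be its range. Adding a constant to $\phi_i$ adds it to $\omega_i$. Small generic constants keep the separation strict and make $(W,v)$ regular.

BIC makes $Q_i$ nondecreasing, so $\omega_i+\varepsilon Q_i$ is nondecreasing for $\varepsilon>0$. For any function $g$, so is $\omega_i\pm\varepsilon g(\omega_i)$ for small $\varepsilon$. The first-order conditions of the projection give

$$\mathbb E[(\phi_i-\omega_i)Q_i]\le0,\qquad\mathbb E[(\phi_i-\omega_i)\,g(\omega_i)]=0.$$

By the inequality, $L$ at the given mechanism is at most $\mathbb E\max_x[\omega(\theta)\cdot x+v(x)]$. By the equality, this number is $L$ at $d_v\circ\omega$, whose interim allocations are functions of $\omega_i$. This is a contradiction. To match $Q$ only, omit $\pi$ and $v$. ∎

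### A.3 Proof of Lemma 3

Ask the clock questions about $\omega_i(\theta_i)$. Fix an agent and the types $p$ of the others. Drop her index, and write $x^k=x_i(\theta^k,p)$ and $t^k=t_i(\theta^k,p)$. Set $\kappa^0=\theta^1$ and $\kappa^m=\theta^m$.

The node of her first question depends only on $p$. Suppose that types $1,\dots,r$ give the lower answer there. By (4), we can attach to this node a number $z$ with $x^k\le z$ for $k\le r$ and $x^k\ge z$ for $k>r$, for all $p$ reaching it. When $r=0$, take $z=\min_{x\in X}x_i$. Define payments by (5) and

$$t^{r+1}=\kappa^r(x^{r+1}-z)\ \text{ if }r<m,\qquad t^r=\kappa^r(x^r-z)\ \text{ if }r>0.$$

These equations are consistent, and the payments depend on types only through their weights. When $r=0$, the lowest type gets the constant utility $\theta^1z$.

For type $\theta$, reporting $l+1$ instead of $l$ changes utility by $(\theta-\kappa^l)(x^{l+1}-x^l)$. Thus, at each $p$, utility weakly rises as the report approaches the truth.

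At the first question, let $\theta$ be an upper type, so $\theta\ge\kappa^r$. Report $r+1$ gives her at least $\theta z$, and hence so does the truth. Report $r$ gives her at most $\theta z$, and hence so does every lower report. Lower types are symmetric, so (2) holds.

At a later node $E$, every weight from her first split through the innermost remaining weight is settled on $E$. The types that are split off therefore receive one fixed allocation and payment throughout $E_{-i}$. Since the truth is optimal at each $p$, they prefer this outcome to every outcome of the other types, and the other types prefer each of their own outcomes to it. This is (2). ∎

### A.4 Proof of Lemma 4

Fix an agent $i$ with weights $w^1<\dots<w^m$. Choose lengths $\ell^1,\dots,\ell^m>0$ such that

$$\sum_l\ell^l\Delta^l\ne0\quad\text{for every nonzero }\Delta\in\{x_i-y_i:x,y\in X\}^m.\tag{7}$$

This excludes finitely many hyperplanes. Define breakpoints $b^k=\ell^1+\dots+\ell^k$, with $b^0=0$. For a small $\varepsilon>0$, give weight $w^k$ to the two types $b^{k-1}+\varepsilon$ and $b^k-\varepsilon$. This defines $\Theta$ and $\omega$. Let $R$ bound all $|x_i|$. The constants in $O(\varepsilon)$ below depend only on $X$ and $W$.

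Suppose that an OSP protocol has allocation rule $d_v\circ\omega$, and write $d=d_v$. Let $\theta$ and $\theta'$ be types within $\varepsilon$ of $b^r$ and $b^k$, with $r<k$. Summing (3) with $p=q$ over consecutive types gives

$$u_i(\theta',p)-u_i(\theta,p)=\sum_{l=r+1}^k\ell^l\,d_i(w^l,\omega_{-i}(p))+O(\varepsilon).\tag{8}$$

For a product of intervals $E\subset W$, define $\hat E\subset\Theta$ as follows. If $|E_j|\ge2$, let $\hat E_j=\omega_j^{-1}(E_j)$. If $|E_j|=1$, keep only the lower of the two types. Call a breakpoint of $i$ *flat* on $E$ if, for some type $\theta$ within $\varepsilon$ of it, $u_i(\theta,\cdot)$ varies by at most $4R\varepsilon$ on $\hat E_{-i}$. Flatness passes to smaller $E$.

We claim that, if $d$ is not constant on $E$, some $E_i$ can be split into two nonempty intervals at a flat breakpoint so that (4) holds. Apply Lemma 1 to $\hat E$. The agent it provides has $|E_i|\ge2$, and there are two cases.

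- If the two types have different weights, they are $2\varepsilon$ apart. Then (3) shows that the breakpoint between them is flat and, with monotonicity, gives (4).
- If they have the same weight, (3) shows that this weight is settled and that both utilities are constant on $\hat E_{-i}$. Both neighboring breakpoints are then flat and satisfy (4), and at least one of them splits $E_i$.

Now build the clock tree from the root. At a node $E$ where $d$ is not constant, take $i$ and $b^k$ from the claim. If $i$ has not been asked, make this split her first question.

Otherwise, her first split $b^r$ is also flat on $E$. Her innermost weight lies between the two breakpoints. By (8), the sum of $\ell^ld_i(w^l,\cdot)$ over the weights between them varies by $O(\varepsilon)$ on $E_{-i}$. For small $\varepsilon$, (7) forces each term to be constant. Her innermost weight is thus settled, and we split it off.

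Each step shrinks the rectangle. Once $d$ is constant, all weights are settled. We finish with one-cell first questions for the agents not yet asked, followed by questions as in (C2). ∎

### A.5 Proof of Lemma 5

If $p$ beats $q$ at $(i,c)$, there is an open interval $J\ni c$ such that

$$x_i>y_i\quad\text{for all }c',c''\in J,\ x\in D_v(c',p),\ y\in D_v(c'',q).\tag{9}$$

For each $i$ with $a_i<b_i$, cover $[a_i,b_i]$ by finitely many such intervals. For a trap, do so for each extension. Let $W$ contain the corners of $B$ and the coordinates of all chosen $p$ and $q$. Make it so fine that any two consecutive points of $W_i\cap[a_i,b_i]$ lie in one interval of each cover.

If $B$ is blocked, we can take $W\subset B$. By (9), no selection from $D_v$ is constant on $W$, and every two consecutive types violate (3) for some $p,q$. Lemma 1 gives (a). Lemma 3 then gives (b) for blocked boxes.

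Let $B$ be a trap, and suppose that some selection is a clock rule. Take the deepest node $E$ that contains $W\cap B$. Each $E_j$ has at least two elements, so it is an interval of $W_j$ that contains an endpoint of $W_j$. Hence $E\supset W\cap B'$ for some extension $B'$. The question at $E$ separates two consecutive points of some $W_i\cap[a_i,b_i]$. Then (9), for the cover associated with $B'$, contradicts (4). ∎

### A.6 Proof of Lemma 6

Let $h=y-x$, and choose three agents with $h_j\ne0$. Let their weights range over $|h_j|\,|w_j-z_j|\le\varepsilon$, and fix all other weights at $z_j$. For small $\varepsilon$, we have $D_v(w)\subset D_v(z)$ on this box. The unique maximizer is therefore $y$ if $h\cdot(w-z)>0$, and $x$ if $h\cdot(w-z)<0$.

Each of the three agents contributes at most $\varepsilon$ in absolute value to $h\cdot(w-z)$. The other two can contribute $2\varepsilon$ or $-2\varepsilon$. So the box is blocked. ∎

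### A.7 Proof of Lemma 7

Take $W_1=\{\pm6,\pm9\}$, $W_2=\{\pm2,\pm5,\pm8\}$ and $W_3=\{\pm4,\pm7\}$. Then $(W,0)$ is regular. The rule $d$ gives each agent the sign of her weight, except that it reverses the sign of the agent with the smallest $|w_i|$ when $w_1w_2w_3<0$.

Call $\pm9,\pm8,\pm7$ *extreme* and the other weights *inner*. Suppose that $d$ is a clock rule. Allocations are binary, so by (4) no question separates two unsettled weights.

Consider a node at which agent 3 has all her weights, while agents 1 and 2 each have all inner weights and at least one extreme weight. The root is such a node. Every inner weight is unsettled there:

- For agent 1 or 2, fix the other at an extreme weight and let $w_3=\pm7$.
- For agent 3, take $w_1=6$ and $w_2=\pm5$.

A question to agent 1 or 2 thus has an answer that keeps her inner weights. That answer also keeps an extreme weight, because she loses weights from one side only.

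Following these answers, we reach a node of the same kind at which a question splits $W_3$. It must split off a settled weight $7\sigma_3$, with $\sigma_3=\pm1$. This weight receives $\sigma_3$ against inner weights. Hence no remaining pair $(9s_1,8s_2)$ has $s_1s_2\sigma_3=-1$. It follows that agents 1 and 2 have lost extreme weights $9\sigma_1$ and $8\sigma_2$, with $\sigma_1\sigma_2\sigma_3=1$.

Multiplying coordinate $i$ by $\sigma_i$ preserves $X$ and $W$, so we may assume that $\sigma=(1,1,1)$. After agent 3 denies having weight $7$, all three clocks descend, and the current rectangle contains

$$F=\{6\}\times\{-5,2\}\times\{-4,4\}.$$

The first question to split $F$ must split off weight $2$ of agent 2 or weight $4$ of agent 3. On $F$, both agents receive the sign of $w_2+w_3$, so neither weight is settled. This contradicts (C2). ∎

### A.8 Proof of Lemma 8

Below, $\varepsilon>0$ is small and $M$ is large. In (a), reflections leave two cases for the points $x,y,z$.

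*Case 1: $y-x=(\alpha,-\beta)$ and $z-y=(\gamma,-\delta)$, with $\alpha,\beta,\gamma,\delta>0$.* Reflecting both coordinates and exchanging $x$ with $z$ if necessary, assume that $\alpha/\beta\ge\gamma/\delta$. Let $v(y)=\varepsilon$ and $v(x)=v(z)=0$. The advantages of $y$ over $x$ and of $z$ over $y$ are

$$f(w)=\alpha w_1-\beta w_2+\varepsilon,\qquad g(w)=\gamma w_1-\delta w_2-\varepsilon.$$

Let $B=[0,1]\times[0,\alpha/\beta]$. On the bottom and right sides $f>0$, so $x$ is not optimal. On the top and left sides $g<0$, so $z$ is not optimal.

For each $c\in[0,1]$, either $g(c,0)>0$ or $f(c,\alpha/\beta)<0$. So the bottom beats the top at $(1,c)$. For each $c\in[0,\alpha/\beta]$, either $f(0,c)<0$ or $g(1,c)>0$. So the left beats the right at $(2,c)$. Thus $B$ is blocked and has full dimension, which makes it a trap.

*Case 2: $x_1<y_1<z_1$ and $y_2<z_2<x_2$.* Let $v=0$ and $B=[-\varepsilon,1]\times[-1,\varepsilon]$. Then $d(-\varepsilon,-1)=y$ and $d(1,\varepsilon)=z$.

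Fix $c\in[-\varepsilon,1]$.

- We have $d(c,M)=x$, while $y$ is strictly better than $x$ at $(c,-1)$. This handles the upward extension.
- We have $d(c,-M)=y$. At $(c,r)$ with $0<r\le\varepsilon$, the point $y$ is strictly worse than $z$ if $c\ge0$, and than $x$ if $c\le0$. Choosing $r$ to avoid a tie handles the downward extension.

Fix $r\in[-1,\varepsilon]$.

- We have $d(-M,r)=x$, while $z$ is strictly better than $x$ at $(1,r)$. This handles the leftward extension.
- We have $d(M,r)=z$. At $(c,r)$ with $-\varepsilon\le c<0$, the point $z$ is strictly worse than $x$ if $r\ge0$, and than $y$ if $r\le0$. Choosing $c$ to avoid a tie handles the rightward extension.

For (b), let $v(b',1)=b-b'$, and let $v=0$ elsewhere. Put $s=a'-b>0$. The function $\varphi$ of Section 6.1 decreases from $+\infty$ to $0$ on $(-\infty,0]$, equals $sc$ on $[0,1]$, and decreases to $-\infty$ on $[1,\infty)$. Let $B=[1/3,2/3]\times[s/4,3s/4]$.

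Agent 1 receives $a'$ along the bottom of $B$ and $b$ along the top. Every weight of agent 2 in $B$ receives $0$ against $w_1\in\{-M,1\}$ and $1$ against $w_1\in\{0,M\}$. Each extension contains $\{-M,0\}$ or $\{1,M\}$ in its first factor, so $B$ is a trap. ∎

### A.9 Proof of Lemma 9

*Step 1: substitutes.* Let $w\le w'$ be positive vectors with unique maximizers and $w_i=w_i'$. We show that $d_i(w')\le d_i(w)$.

Move from $w$ to $w'$ by raising one coordinate $j\ne i$ at a time. Translate this path by a small generic vector. The maximizers at its ends are unchanged. Its corners avoid all hyperplanes $\{z:z\cdot(x-y)=0\}$ with $x\ne y$ in $X$, and it meets these hyperplanes one at a time.

At a crossing $z$, the set $D(z)$ is therefore collinear. If the maximizer changes there from $x$ to $y$, the two are adjacent and $y_j>x_j$. Since $X$ is bilateral and $z\cdot(y-x)=0$, the only other coordinate that changes must fall. So $d_i$ never rises.

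*Step 2: a settled agent.* Let $w$ be positive with unique maximizer $x$, and let $S\subset\mathcal I$ be nonempty. Choose an ordering for which $x$ is the serial dictatorship, and let $i$ be the last member of $S$ in it. We claim that

$$d_i(w')=d_i(w)\quad\text{if }w'\ge w,\ \ w_j'=w_j\text{ for all }j\notin S\setminus\{i\},\ \text{ and }D(w')\text{ is a singleton.}\tag{10}$$

Let $h$ have rapidly decreasing positive coordinates on the agents who precede $i$, and zeros elsewhere. Then $x\in D(h)$, so $d(w+\lambda h)=x$ for all $\lambda\ge0$. For large $\lambda$, we have $w\le w'\le w+\lambda h$, with equality in coordinate $i$. Step 1 gives $x_i\ge d_i(w')\ge x_i$.

*Step 3: auctions.* We show that, in an auction, some $i\in S$ satisfies (10) even if $w\in W$ is not positive. With fixed supply, add a large common constant to all weights.

With free disposal, let $N=\{j:w_j\le0\}$. An agent with a nonpositive weight receives $0$ whenever the maximizer is unique. So if $S$ meets $N$, any $i\in S\cap N$ satisfies (10).

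Otherwise, fix a positive $\eta\in\mathbb R^N$ such that $\eta\cdot y_N$ is distinct for distinct $y_N$, $y\in X$. By free disposal, every maximizer $y$ of $w_{-N}\cdot y_{-N}$ has $y_{-N}=d_{-N}(w)$. Hence, for all small $\varepsilon>0$, the vector $(w_{-N},\varepsilon\eta)$ has the same unique maximizer, and it agrees with $d(w)$ outside $N$. The same is true for $w'$. The agent chosen in Step 2 depends only on the maximizer and on $S$, so Step 2 applied to these vectors gives (10).

*Step 4: the clocks.* Give each agent a first question with an empty lower interval. At a node $E$ that is not a singleton, let $w$ be its lowest corner and $S=\{j:|E_j|\ge2\}$. By (10), the lowest weight of some $i\in S$ is settled. Split it off, and continue. ∎

### A.10 Proof of Lemma 10

Call $X$ *unblocked* if it has no blocked box of positive vectors. By Lemma 6, an unblocked set is bilateral. We prove by induction on $n$ that it is serial. The case $n=1$ is immediate.

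For $n\ge2$, define

$$X^{i,\mathrm{first}}=\{y_{-i}:y\in X,\ y_i=\max_{z\in X}z_i\},\qquad X^{i,\mathrm{last}}=\{y_{-i}:y\in X\}.$$

Both sets are unblocked. A blocked box of the first becomes a blocked box of $X$ when $w_i$ is fixed at a large value. A blocked box of the second does so when $w_i$ is fixed at a small positive value. Indeed, beating at $(j,c)$ persists under small changes of $c$ and $w_i$, and $c$ ranges over a compact interval.

Let $x$ be an efficient vertex. Choose a positive $w$ with $d(w)=x$ such that each $w_{-i}$ has a unique maximizer in $X^{i,\mathrm{last}}$. Write $D^i(s)=D(sw_i,w_{-i})$. The set of $s>0$ with $x\in D^i(s)$ is an interval containing $1$. By revealed preference,

$$y\in D^i(s),\ y\ne x\quad\Longrightarrow\quad(s-1)(y_i-x_i)>0.\tag{11}$$

If this interval is unbounded for some $i$, then $x_i$ is maximal in $X$, and $x_{-i}$ is an efficient vertex of $X^{i,\mathrm{first}}$. By induction, $x$ is a serial dictatorship with $i$ first.

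If it contains $(0,1]$ for some $i$, then $x_{-i}$ is the maximizer of $w_{-i}$ in $X^{i,\mathrm{last}}$. By induction, and since $x$ is efficient, $x$ is a serial dictatorship with $i$ last.

Otherwise, there is $\lambda>1$ such that $x\notin D^i(s)$ for all $i$ whenever $s\ge\lambda$ or $s\le1/\lambda$. Consider the box $B=\prod_i[w_i,\lambda^2w_i]$, and let $c=sw_i$ with $1\le s\le\lambda^2$. By homogeneity,

$$D(c,w_{-i})=D^i(s),\qquad D(c,\lambda^2w_{-i})=D^i(s/\lambda^2).$$

By (11), agent $i$ receives at least $x_i$ throughout the first set and at most $x_i$ throughout the second. Either $s\ge\lambda$ or $s/\lambda^2\le1/\lambda$, so one of these bounds is strict throughout its set. Thus $B$ is blocked, a contradiction. ∎

## References

Ausubel, L. M. (2004). An efficient ascending-bid auction for multiple objects. *American Economic Review* 94.

Bade, S., and Y. A. Gonczarowski (2017). Gibbard–Satterthwaite success stories and obvious strategyproofness. arXiv:1610.04873.

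Bikhchandani, S., S. de Vries, J. Schummer, and R. V. Vohra (2011). An ascending Vickrey auction for selling bases of a matroid. *Operations Research* 59.

Cai, Y., C. Daskalakis, and S. M. Weinberg (2012). Optimal multi-dimensional mechanism design: reducing revenue to welfare maximization. *Proceedings of FOCS*.

Edmonds, J. (1970). Submodular functions, matroids, and certain polyhedra. In *Combinatorial Structures and Their Applications*.

Ferraioli, D., A. Meier, P. Penna, and C. Ventre (2018). On the approximation guarantee of obviously strategyproof mechanisms. arXiv:1805.04190.

Ferraioli, D., P. Penna, and C. Ventre (2021). Two-way greedy: algorithms for imperfect rationality. arXiv:2007.11868.

Ferraioli, D., and C. Ventre (2023). On the connection between greedy algorithms and imperfect rationality. arXiv:2302.13641.

Fujishige, S. (2005). *Submodular Functions and Optimization*, 2nd ed. Elsevier.

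Gelfand, I. M., R. M. Goresky, R. D. MacPherson, and V. V. Serganova (1987). Combinatorial geometries, convex polyhedra, and Schubert cells. *Advances in Mathematics* 63.

Gershkov, A., J. K. Goeree, A. Kushnir, B. Moldovanu, and X. Shi (2013). On the equivalence of Bayesian and dominant strategy implementation. *Econometrica* 81.

Goel, G., V. Mirrokni, and R. Paes Leme (2015). Polyhedral clinching auctions and the AdWords polytope. *Journal of the ACM* 62.

Goeree, J. K., and A. Kushnir (2023). A geometric approach to mechanism design. *Journal of Political Economy Microeconomics* 1.

Golowich, L., and S. Li (2021). On the computational properties of obviously strategy-proof mechanisms. arXiv:2101.05149.

Kleiner, A., B. Moldovanu, and P. Strack (2021). Extreme points and majorization: economic applications. *Econometrica* 89.

Li, S. (2017). Obviously strategy-proof mechanisms. *American Economic Review* 107.

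Mackenzie, A. (2020). A revelation principle for obviously strategy-proof implementation. *Games and Economic Behavior* 124.

Manelli, A. M., and D. R. Vincent (2010). Bayesian and dominant-strategy implementation in the independent private-values model. *Econometrica* 78.

Milgrom, P., and I. Segal (2020). Clock auctions and radio spectrum reallocation. *Journal of Political Economy* 128.

Myerson, R. B. (1981). Optimal auction design. *Mathematics of Operations Research* 6.

Pycia, M., and P. Troyan (2023). A theory of simplicity in games and mechanism design. *Econometrica* 91.

Xiong, S. (2024). Mechanism design with sequential-move games: revelation principle. arXiv preprint.

Zhang, H. (2026). Obviously strategyproof binary allocation: the power of two directions. arXiv:2612.30975.
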